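# Three explicit binary arrays with many repetitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawrychowski, Ghazawi and Landau proved that binary $n\times n$ arrays can contain $\Omega(n^2\log n)$ distinct quartics, $\Omega(n^2\log n)$ runs, and $\Omega(n^3)$ distinct tandems. We give short, self-contained proofs of all three bounds. Each array is defined by a one-line formula, and its repetitions are listed and counted directly. There are no recursive constructions, recurrences or alphabet reductions.

## 1. Introduction

### Definitions

Rows and columns are numbered from 1, and $(x,y]$ denotes $\{x+1,\dots,y\}$. A *block* $A[I,J]$ of an array $A$ is its restriction to a nonempty interval $I$ of rows and a nonempty interval $J$ of columns. Blocks of the forms

$$
\begin{pmatrix}W&W\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}W&W\\W&W\end{pmatrix}
$$

are called *tandems* and *quartics*, respectively. They are *distinct* if their contents differ.

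A positive integer $p$ is a *horizontal period* of a block if any two of its columns at distance $p$ are equal. *Vertical periods* are defined in the same way using rows. A block is a *run* if:

- its least horizontal period is at most half its width, and its least vertical period is at most half its height;
- extending it by an adjacent row or column always increases one of these least periods.

Runs are counted by position.

### Previous results

Apostolico and Brimkov [2] introduced tandems and quartics. Amir, Landau, Marcus and Sokol [1] introduced two-dimensional runs and gave $n\times n$ arrays with $\Omega(n^2)$ of them.

Charalampopoulos, Radoszewski, Rytter, Waleń and Zuba [4] proved the upper bound $O(n^2\log^2 n)$ for both runs and distinct quartics. They also showed that the maximum number of distinct tandems is $\Theta(n^3)$, using $n$ letters for the lower bound.

Gawrychowski, Ghazawi and Landau [6] then proved the three binary lower bounds stated in the abstract, each for infinitely many $n$. Charalampopoulos, Gawrychowski and Ghazawi [3] later proved the matching upper bound $O(n^2\log n)$ for distinct quartics. To my knowledge, the bound for runs has not been improved, and the proofs in [6] are the only previous proofs of the three lower bounds.

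### The result

For a positive integer $t$, let $v(t)$ be the exponent of 5 in the prime factorization of $t$.

**Theorem.** The following binary $n\times n$ arrays have the stated properties.

**(a) Quartics.** Let $n=25^\ell$ with $\ell\ge1$. Put

$$Q[i^2,j^2]=1\quad\text{whenever } 1\le i,j\le 5^\ell \text{ and } v(i)+v(j)=\ell-1,$$

and put 0 in all other cells. Then $Q$ contains at least $\ell n^2/625$ distinct quartics.

**(b) Runs.** Let $n=2\cdot5^\ell$ with $\ell\ge2$. Put

$$R[i,j]=v(i+j-1)\bmod 2.$$

Then $R$ contains at least $(\ell-1)n^2/100$ runs that do not touch its border.

**(c) Tandems.** Let $n=3m$ with $m\ge2$. For $1\le i<m$, let row $i$ of $T$ be the word

$$(1^i0^{m-i})^3,$$

and let the other rows be zero. Then $T$ contains at least $n^3/27$ distinct tandems.

### What is new

The orders of growth are those of [6]. The contribution is the simpler constructions and proofs.

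**Quartics.** The proof in [6] recursively builds an array over $\Theta(n\log n)$ letters, which serve to tell quartics apart. It then replaces the letters by binary gadgets, proves that the gadget boundaries can be recovered, and repeats the count with a second recurrence.

The pattern $v(i)+v(j)=\ell-1$ is a base-5 version of the positions of those letters, and the idea of sliding a window around four points also comes from [6]. The new step is to move the point $(i,j)$ to $(i^2,j^2)$. The *dimensions* of a quartic then identify its four points, so no labels are needed. Growing gaps play a similar role in the one-dimensional construction of Fraenkel and Simpson [5].

**Runs.** The proof in [6] recursively assembles two kinds of arrays, overwrites antidiagonals, and uses coupled recurrences to count the runs that survive. We keep the idea, from [4] and [6], of sliding two corners of a block along two antidiagonals. The new step is to make the entire array constant on antidiagonals. Everything can then be checked on a single word, and the different scales do not interfere.

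**Tandems.** The proof in [6] is already short. Ours is a small variation, in which one unary pattern replaces the markers and binary row numbers.

## 2. Quartics: proof of (a)

**Windows.** Let $0\le a<\ell$ and $d=5^a$. Choose an integer $s$ with $0\le s<5^{\ell-1-a}$, and consider the four perfect squares

$$z_r=\big((5s+r)d\big)^2,\qquad r=0,1,2,3.$$

They lie between 0 and $n$, and their gaps increase:

$$z_1-z_0=(10s+1)d^2\;<\;p:=z_2-z_1=(10s+3)d^2\;<\;z_3-z_2=(10s+5)d^2.$$

For each integer $x$ with $z_0\le x<z_1$, call $(x,x+2p]$ a *window of level $a$*. Writing $M=5^{\ell-1-a}$, the number of choices of $(s,x)$ at this level is

$$\sum_{s=0}^{M-1}(10s+1)d^2\;\ge\;\sum_{s=0}^{M-1}(2s+1)d^2=(Md)^2=\frac n{25}.\tag{1}$$

Since the gaps increase, we have $x<z_1\le x+p$ and $x+2p<z_2+p<z_3$. Thus $z_1$ and $z_2=z_1+p$ occupy corresponding positions in the two halves of the window, and the window lies strictly between $z_0$ and $z_3$.

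Every square $i^2$ in the window therefore satisfies $5sd<i<(5s+3)d$. The only multiples of $d$ in this range are $(5s+1)d$ and $(5s+2)d$, and neither is divisible by $5d$. Hence

$$v(i)\le a,\quad\text{with equality exactly when } i^2\in\{z_1,z_2\}.\tag{2}$$

**Two windows give a quartic.** Take windows $I$ and $J$ of levels $a$ and $b$, where $a+b=\ell-1$. By (2), a cell $(i^2,j^2)$ of $Q[I,J]$ holds a 1 exactly when $v(i)=a$ and $v(j)=b$. So this block has exactly four 1s, at corresponding positions in its four quarters. It is a quartic.

**These quartics are distinct.** The height of the block gives $p=(10s+3)\,25^a$. Since $5\nmid 10s+3$, this determines $a$ and $s$, and hence $z_1$. The first nonzero row of the block is its row number $z_1-x$, which determines $x$. The columns determine the parameters of $J$ in the same way.

There are $\ell$ pairs $(a,b)$. By (1), we obtain at least $\ell\,(n/25)^2$ distinct quartics. ∎

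## 3. Runs: proof of (b)

Write $m=5^\ell$ and $f(u)=v(u)\bmod2$, so that $R[i,j]=f(i+j-1)$. Let $d=5^k$ with $0\le k\le\ell-2$. Choose integers $x,y,h,w$ such that

$$1\le x,y\le m,\qquad t:=x+y\equiv5d\pmod{25d},\qquad h,w\ge2d,\qquad h+w=5d.$$

We show that

$$B=R\big[(x,x+h],\,(y,y+w]\big]$$

is a run. It lies inside $R$ and does not touch the border, because $1\le x,y\le m$ and $h,w\le3d<m$.

**Periodicity.** For each cell $(i,j)$ of $B$, the number $u=i+j-1$ lies strictly between $t$ and $t+5d$, which are consecutive multiples of $5d$. If $u$ and $u+d$ both lie in this range, then $v(u)=v(u+d)$. Indeed, if $d\mid u$, both values are $k$. Otherwise $v(u)<k$, and adding $5^k$ does not change it.

Thus $d$ is both a horizontal and a vertical period of $B$, and $d\le\min(h,w)/2$.

**Maximality.** Modulo $25d$, the numbers $t,\ t+d,\ t+4d,\ t+5d$ are $5d,\ 6d,\ 9d,\ 10d$. Their values of $v$ are therefore $k+1,\ k,\ k,\ k+1$, so

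$$f(t)\ne f(t+d),\qquad f(t+5d)\ne f(t+4d).\tag{3}$$

Let $C_j$ be column $y+j$ of $R$, restricted to the rows of $B$. Thus $B=C_1\cdots C_w$. By (3), the columns $C_0$ and $C_d$ differ in their top entries, and $C_{w+1}$ and $C_{w+1-d}$ differ in their bottom entries.

Suppose the left extension $C_0C_1\cdots C_w$ had a horizontal period $p\le d$. Since $p+d\le w$ and $B$ has period $d$, we would get

$$C_0=C_p=C_{p+d}=C_d,$$

a contradiction. The same argument, read from right to left, applies to $C_1\cdots C_wC_{w+1}$. So either extension raises the least horizontal period from at most $d$ to more than $d$.

The array $R$ and our conditions on $x,y,h,w$ are symmetric under transposition. Hence adding a row above or below raises the least vertical period, and $B$ is a run.

**Counting.** Fix $k$. Since $25d\mid m$, there are $m^2/(25d)$ choices of $(x,y)$. There are $d+1$ choices of $(h,w)$. This gives more than $m^2/25=n^2/100$ choices for each of the $\ell-1$ values of $k$. They yield different runs, because the position of $B$ determines $x,y,h,w$ and $d=(h+w)/5$. ∎

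## 4. Tandems: proof of (c)

Choose $1\le i<m$, $0\le y<m$ and $1\le h\le2m$. Consider the block of $T$ with top row $i$, height $h$ and columns $(y,y+2m]$. It is a tandem, since every row of $T$ has period $m$.

The first half of its top row is $1^i0^{m-i}$, rotated left by $y$ places. The number of 1s in this word determines $i$. Read cyclically, the word has exactly one 0 followed by a 1, and the location of this pair determines $y$. The height determines $h$. Thus all $2m^2(m-1)\ge m^3=n^3/27$ choices give distinct tandems. ∎

## 5. Two consequences

**One array for every size.** For every $n\ge150$, a single binary $n\times n$ array attains all three lower bounds. Each of the three families has a member with side length between $n/75$ and $n/3$. Place these three arrays disjointly along the diagonal, and fill the remaining cells with 0. The quartics and tandems are preserved. So are the runs counted in (b), because their one-row and one-column extensions lie within the copy of $R$.

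**Higher dimensions.** Fix $D\ge2$ and let $n=25^\ell$. In a $D$-dimensional array of side $n$, put a 1 at $(i_1^2,\dots,i_D^2)$ whenever $v(i_1)+\dots+v(i_D)=\ell-1$, and put 0 elsewhere.

By (2), a product of $D$ windows whose levels sum to $\ell-1$ consists of $2\times\dots\times2$ copies of a block containing a single 1. Its content determines each window, exactly as in Section 2. By (1), the number of distinct such repetitions is at least

$$\binom{\ell+D-2}{D-1}\Big(\frac n{25}\Big)^D=\Omega\big(n^D\log^{D-1}n\big).$$
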